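\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A monotone quantity for rotating helicoidal surfaces]{A monotone quantity for helicoidal surfaces rotating under the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Halldorsson's theorem on the existence and shape of the helicoidal surfaces that rotate, or equivalently translate, under the mean curvature flow. The first integral of the helicoidal minimal surfaces is monotone along the generating curve of a rotating surface. We show that it tends to infinity and read off the shape of the curve from this limit.
\end{abstract}

\maketitle

\section{Introduction}

A family of immersed surfaces in $\mathbf R^3$ is a solution of the mean curvature flow (MCF) if its normal velocity equals the mean curvature vector $-H\mathbf n$. Here $\mathbf n$ is a unit normal and $H$ is the divergence of $\mathbf n$ along the surface.

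Solutions that move by isometries were studied by Hungerb\"uhler and Smoczyk in \cite{HS}. In \cite[Theorem 4.1]{Hal}, Halldorsson found for every pitch a one-parameter family of helicoidal surfaces that rotate under the flow, and showed that their generating curves consist of two arms spiraling to infinity. He works with the tangential and normal components $\tau$ and $\nu$ of the position vector of the curve. By examining the derivative of the curvature and the second derivative of $\tau$, he bounds the number of extrema of $\tau$ and $\nu$, so that both have limits. He then excludes the wrong combinations of limits one at a time, with the help of an estimate for $\nu/\tau$. Pipoli \cite{Pip} adapted this strategy to the Heisenberg group, with a more direct proof that the curve is unbounded. De Lima, Ramos and dos Santos adapted it to $\mathbf H^3$ and $\mathbf H^2\times\mathbf R$ in \cite{LRS1} and \cite{LRS2}. The Euclidean surfaces were obtained from a different ODE by Kim and Pyo \cite{KP}; for that work we rely on the account in \cite{CO}.

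In this note we prove Halldorsson's theorem by following the single function
\[
w=-\frac{\nu}{\sqrt{\tau^2+h^2}},
\]
where $h$ is the pitch. It is monotone, and one paragraph shows that it is unbounded. Since $w$ controls both the distance to the axis and the angle at which the curve spirals, the theorem follows quickly. We do not differentiate the curvature, prove that $\tau$ has a limit, or distinguish cases according to the limits.

The function $w$ itself is known. It is constant on helicoidal minimal surfaces, and is used to integrate their equation in \cite[Section 5]{Hal}; see also \cite{Per}. First integrals of this kind are fluxes \cite{ES}. The monotonicity of $w$ is a case of the flux formula for translating surfaces, which Chang and Ooi \cite[Section 2]{CO}, building on work of Lynch and Tinaglia, use to study periodic translators. Our contribution is to use this flux in place of the analysis of limits. We keep the notation of \cite{Hal}, and we reuse two of its observations: that $\tau$ crosses zero only upwards, and that the winding can be found by differentiating the polar angle with respect to the logarithm of the radius. No result from the literature is assumed.

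Section \ref{helicoidal} recalls the mean curvature of a helicoidal surface. The theorem is stated and proved in Section \ref{rotating}.

\section{Helicoidal surfaces and their generating curves}
\label{helicoidal}

Fix $h>0$ and identify $\mathbf R^3$ with $\mathbf C\times\mathbf R$. Let $X:\mathbf R\to\mathbf C$ be a curve parametrized by arc length $s$, with tangent $T=X'$, normal $N=iT$ and curvature $k$, so that $T'=kN$. Put
\[
\tau=\langle X,T\rangle,\qquad \nu=\langle X,N\rangle,\qquad r=|X|,\qquad \rho=\sqrt{\tau^2+h^2}.
\]
Then $X=(\tau+i\nu)T$, so $r^2+h^2=\rho^2+\nu^2$, and
\begin{equation}
\label{frenet}
\tau'=1+k\nu,\qquad \nu'=-k\tau,\qquad (r^2)'=2\tau.
\end{equation}

The \emph{helicoidal surface of pitch $h$ generated by $X$} is
\[
F(s,t)=(e^{it}X(s),ht),\qquad (s,t)\in\mathbf R^2.
\]
The vectors $F_s=(e^{it}T,0)$ and $F_t=(ie^{it}X,h)$ are independent, and $\mathbf n=(he^{it}N,-\tau)/\rho$ is a unit normal. We have
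\[
(g_{ij})=\begin{pmatrix}1&-\nu\\-\nu&\rho^2+\nu^2\end{pmatrix},\qquad
(\langle F_{ij},\mathbf n\rangle)=\frac h\rho\begin{pmatrix}k&1\\1&-\nu\end{pmatrix},
\]
and therefore
\begin{equation}
\label{mean}
-H=g^{ij}\langle F_{ij},\mathbf n\rangle=\frac{h}{\rho^3}\bigl((\rho^2+\nu^2)k+\nu\bigr).
\end{equation}

\section{Helicoidal surfaces rotating under the MCF}
\label{rotating}

Rotation about the $z$-axis with unit speed moves the point $F$ with velocity $(ie^{it}X,0)=F_t-(0,0,h)$. Up to reparametrization it is thus a downward translation with speed $h$, and its normal velocity is $h\tau/\rho$. By \eqref{mean}, this motion is the MCF of the surface exactly when
\begin{equation}
\label{soliton}
(\rho^2+\nu^2)k+\nu=\tau\rho^2 .
\end{equation}
This equation is preserved by rotating $X$ about the origin. It is also preserved by reversing the direction of $X$, which changes the signs of $\tau$, $\nu$ and $k$.

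\begin{thm}[Halldorsson]
\label{main}
For every $h>0$ there is a family $\Sigma_a$, $a\geq0$, of complete immersed helicoidal surfaces of pitch $h$ whose MCF is the unit speed rotation about their axis. The surface $\Sigma_a$ lies at distance $a$ from the axis. Every solution $X:\mathbf R\to\mathbf C$ of \eqref{soliton} generates one of these surfaces, up to a rotation about the axis, and has the following properties.
\begin{enumerate}
\item[(i)] Exactly one point of $X$ is closest to the origin. It divides $X$ into two properly embedded arms, along each of which $r$ increases strictly to infinity.
\item[(ii)] Along each arm, the angle between the tangent and the position vector tends to $\frac\pi2$. Each arm winds infinitely many times around the origin and has infinite total curvature.
\item[(iii)] Along each arm, the curvature tends to $0$.
\end{enumerate}
\end{thm}

Let $X:\mathbf R\to\mathbf C$ be any solution of \eqref{soliton}. We describe it in three lemmas and construct the family afterwards. Set $w=-\nu/\rho$. By \eqref{frenet} and \eqref{soliton},
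\[
\rho^3w'=-\nu'\rho^2+\nu\tau\tau'=\tau\bigl((\rho^2+\nu^2)k+\nu\bigr)=\tau^2\rho^2 .
\]
Substituting $\nu=-\rho w$ in \eqref{soliton} and in $\tau'=1+k\nu$ as well, we obtain
\begin{equation}
\label{system}
w'=\frac{\tau^2}{\rho},\qquad
k=\frac{\tau+w/\rho}{1+w^2},\qquad
\tau'=\frac{1-\tau\rho w}{1+w^2}.
\end{equation}

\begin{lem}
\label{wlim}
$w\to\pm\infty$ as $s\to\pm\infty$.
\end{lem}

\begin{proof}
Since we can reverse $X$, it suffices to treat $s\to\infty$. The function $w$ is nondecreasing, so if the claim fails, then $|w|\leq M$ on $[0,\infty)$ for some $M$. Choose $\delta>0$ with $M\delta\sqrt{\delta^2+h^2}\leq\frac12$. For $s\geq0$, Equation \eqref{system} gives
\[
\tau'\geq\frac1{2(1+M^2)}\qquad\text{whenever }|\tau|\leq\delta .
\]
So if $\tau$ ever lies in $[-\delta,\delta]$, it leaves through $\delta$ in finite time and cannot return. Hence $|\tau|>\delta$ for all large $s$. But then $w'\geq\delta^2/\sqrt{\delta^2+h^2}$ for all large $s$, contradicting $|w|\leq M$.
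\end{proof}

\begin{lem}
\label{arms}
$r\to\infty$ as $s\to\pm\infty$. Moreover, $\tau$ has exactly one zero, where it changes from negative to positive.
\end{lem}

\begin{proof}
We have $r\geq|\nu|\geq h|w|\to\infty$. So $r^2$ attains a minimum, and there $\tau=0$ by \eqref{frenet}. By \eqref{system}, $\tau'>0$ at every zero of $\tau$, so there is no second zero.
\end{proof}

Shift $s$ so that $\tau(0)=0$. Since $(r^2)'=2\tau$, the distance $r$ increases strictly to infinity as $s$ moves away from $0$ in either direction. Each of the arms $s\geq0$ and $s\leq0$ is therefore an injective proper immersion, which proves (i). Reversing $X$ exchanges the arms, so for (ii) and (iii) we only need to consider $s>0$.

For $s>0$ write $X=re^{i\phi}$ with $\phi$ continuous. Then
\begin{equation}
\label{polar}
(\log r)'+i\phi'=\frac TX=\frac{1}{\tau+i\nu}=\frac{\tau+i\rho w}{r^2}.
\end{equation}
As $\tau>0$, this number has an argument $\alpha\in(-\frac\pi2,\frac\pi2)$, which is the angle from $X$ to $T$. The tangent angle is $\theta=\phi+\alpha$, and $\theta'=k$. Thus (ii) and (iii) are contained in the next lemma.

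\begin{lem}
\label{limits}
As $s\to\infty$, we have $\alpha\to\frac\pi2$, $\phi\to\infty$, $\theta\to\infty$ and $k\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{wlim} we may restrict to a half-line on which $w\geq1$. Since $\rho>\tau>0$, Equation \eqref{polar} gives
\[
\frac{d\phi}{d\log r}=\tan\alpha=\frac{\rho w}{\tau}\geq w\to\infty .
\]
Hence $\alpha\to\frac\pi2$. Because $\log r\to\infty$, we also get $\phi\to\infty$, and so $\theta\to\infty$. By \eqref{system}, $\tau'<0$ wherever $\tau\geq1$, so $\tau$ is bounded. Therefore
\[
0<k\leq\frac{\tau+w/h}{1+w^2}\to0. \qedhere
\]
\end{proof}

It remains to construct the family. Equation \eqref{soliton} is the smooth system
\[
X'=e^{i\theta},\qquad \theta'=\frac{\tau\rho^2-\nu}{\rho^2+\nu^2},\qquad\text{where }\tau+i\nu=e^{-i\theta}X,
\]
for $(X,\theta)\in\mathbf C\times\mathbf R$. On a bounded interval $X$ is bounded, since $|X'|=1$, and hence so is $\theta'$. All solutions therefore extend to $\mathbf R$. For $a\geq0$, let $X_a$ be the solution with $X(0)=a$ and $T(0)=i$, and let $\Sigma_a$ be the surface it generates. Here $\tau(0)=0$, so $X_a(0)$ is the closest point and $\Sigma_a$ has distance $a$ from the axis. As $|F|^2=r^2+h^2t^2$, Lemma \ref{arms} shows that $\Sigma_a$ is properly immersed, hence complete. Finally, any solution has $\langle X,T\rangle=0$ at its closest point $s=0$. After a rotation and possibly a reversal it has the initial values of some $X_a$, and it equals $X_a$ by uniqueness. Theorem \ref{main} is proved. \qed

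\end{document}
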